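\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\En}{\mathscr{E}}
\newcommand{\lip}{\mathrm{L}_\sigma}
\newcommand{\e}{\mathrm{e}}
\renewcommand{\d}{\mathrm{d}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{Non-linear noise excitation\\by way of a trigonometric identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $u$ solve $\partial_t u=\partial_x^2u+\lambda\sigma(u)\xi$ on a bounded
interval, where $\xi$ is space-time white noise. Khoshnevisan and Kim
estimated the $L^2$-energy of $u$ as $\lambda\to\infty$, under Dirichlet and
under Neumann boundary conditions. We give one short proof of both of their
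theorems, with better constants and with no sign condition on the initial
function. The lower bound comes from summing a linear differential
inequality over the Fourier modes; it needs neither heat-kernel estimates nor
renewal theory. For the Dirichlet problem with $\sigma(z)=z$, the argument
shows that the energy at time $t$ is $\exp\{(1+o(1))\lambda^4t/16\}$. We also
include a short proof of the companion result for the wave equation.
\end{abstract}

\section{Introduction}

The purpose of this note is to give an elementary proof of the theorems of
Khoshnevisan and Kim \cite{KK} on the response of an intermittent heat
equation to strong noise. The example to keep in mind is the parabolic
Anderson model $\partial_tu=\partial_x^2u+\lambda u\xi$ on an interval with
absorbing endpoints. Its solution decays when $\lambda=0$, whereas for large
$\lambda$ it forms very tall peaks; see the simulations in \cite{KK}.

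More generally, fix $L>0$, let $\xi$ be space-time white noise, and consider
\begin{equation}\label{SHE}
	\frac{\partial}{\partial t}u_t(x)=\frac{\partial^2}{\partial x^2}u_t(x)
	+\lambda\sigma(u_t(x))\xi\qquad(0<x<L,\ t>0),
\end{equation}
with one of the two boundary conditions
\[
	\text{(D)}\quad u_t(0)=u_t(L)=0,\qquad\qquad
	\text{(N)}\quad \partial_xu_t(0)=\partial_xu_t(L)=0.
\]
Here $\lambda>0$, the function $\sigma:\R\to\R$ is Lipschitz continuous with
$\sigma(0)=0$, and $u_0$ is a non-random bounded measurable function that is
not almost everywhere zero. By the theory of Walsh \cite[Chapter 3]{Walsh},
each problem has a unique mild solution such that
\begin{equation}\label{moments}
	\sup_{t\in[0,T]}\sup_{x\in[0,L]}\E\left(|u_t(x)|^2\right)<\infty
	\qquad\text{for all $T>0$}.
\end{equation}
We write $(\cdot\,,\cdot)$ and $\|\cdot\|$ for the inner product and norm of
$L^2[0\,,L]$. The \emph{energy} of the solution and the growth constants of
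$\sigma$ are
\[
	\En_t(\lambda):=\sqrt{\E\left(\|u_t\|^2\right)},\qquad
	\ell_\sigma:=\inf_{z\neq0}\left|\frac{\sigma(z)}{z}\right|,\qquad
	\lip:=\sup_{z\neq0}\left|\frac{\sigma(z)}{z}\right|.
\]

Theorem 1.1 of \cite{KK} states that under (D), for continuous $u_0\ge0$ and
all $t>0$,
\begin{equation}\label{KK:D}
	\liminf_{\lambda\to\infty}\frac{\log\En_t(\lambda)}{\lambda^2}
	\ge\frac{\ell_\sigma^2t}{2},\qquad
	\limsup_{\lambda\to\infty}\frac{\log\En_t(\lambda)}{\lambda^4}
	\le8\lip^4t.
\end{equation}
Theorem 1.2 of \cite{KK} states that under (N), if moreover $\inf u_0>0$,
\begin{equation}\label{KK:N}
	\liminf_{\lambda\to\infty}\frac{\log\En_t(\lambda)}{\lambda^4}
	\ge\frac{\ell_\sigma^4t}{8\pi\e},\qquad
	\limsup_{\lambda\to\infty}\frac{\log\En_t(\lambda)}{\lambda^4}
	\le\frac{9\lip^4t}{16}.
\end{equation}
These four bounds have four separate proofs in \cite{KK}. We obtain them
from a single statement.

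\begin{theorem}\label{th:heat}
	Under either {\rm(D)} or {\rm(N)}, and for every $t>0$,
	\begin{equation}
		\liminf_{\lambda\to\infty}\,
		\e^{-\ell_\sigma^4\lambda^4t/16}\,\En_t(\lambda)>0,\qquad
		\limsup_{\lambda\to\infty}\frac{\log\En_t(\lambda)}{\lambda^4}
		\le\frac{\lip^4t}{4}.
	\end{equation}
\end{theorem}

The first bound shows that the lower limit in \eqref{KK:D} is infinite if
$\ell_\sigma>0$, and non-negative if $\ell_\sigma=0$. The other three
assertions in \eqref{KK:D} and \eqref{KK:N} follow because
$\frac1{16}>\frac{1}{8\pi\e}$ and $\frac14<\frac9{16}<8$.

One more observation gives the best constant in the Dirichlet case.

\begin{theorem}\label{th:sharp}
	Under {\rm(D)}, the upper bound $\lip^4t/4$ can be replaced by
	$\lip^4t/16$. In particular, if $\sigma(z)=z$, then
	$\lim_{\lambda\to\infty}\lambda^{-4}\log\En_t(\lambda)=t/16$ for every
	$t>0$.
\end{theorem}

The fact that $4$ is the correct power of $\lambda$ under (D) is due to
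Foondun and Joseph \cite{FJ}, who also removed the hypothesis $\inf u_0>0$
under (N). Theirs is the closest earlier work, and the simplest earlier
approach that we know of. It does not track the constants. For the Dirichlet
lower bound they compare the heat kernel with the Gaussian kernel, at short
times and away from the boundary. They then derive a singular renewal
inequality for the infimum of the second moment over a subinterval, solve it,
and restart the argument to reach later times. The Neumann problem is treated
separately. Kernel estimates also underlie the lower bounds of Foondun, Liu,
and Tian \cite{FLT}, Foondun and Nualart \cite{FN}, Xie \cite{Xie}, and
Candil, Chen, and Lee \cite{CCL}. Such methods give pointwise information and
extend to other domains, which we do not attempt here. For an approach to
excitation indices through It\^o's formula and energy estimates, see Lv, Gao,
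Wei, and Wu \cite{LGWW}.

We replace all of the steps just described by the identity
\begin{equation}\label{turan}\begin{split}
	\sin^2\theta&=\sin^2n\theta-\sin(n-1)\theta\,\sin(n+1)\theta\\
	&=\cos^2n\theta-\cos(n-1)\theta\,\cos(n+1)\theta.
\end{split}\end{equation}
If $X_n$ is the $n$th Fourier coefficient of the solution, then
\eqref{turan} implies that the noise feeds $X_n^2-X_{n-1}X_{n+1}$ at a rate
that does not depend on $n$. That rate is at least a multiple of a weighted
energy, and the sum of these expressions over $n$ is a multiple of the same
weighted energy. So we obtain a closed system of linear differential
inequalities. Formula \eqref{turan} is the classical Cassini, or Tur\'an,
identity for the Chebyshev polynomials; see Udrea \cite{Udrea} for the sine
case. We have not seen it used for this problem, nor have we seen the limit
in Theorem \ref{th:sharp}, though its value is the one suggested by the
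moment formulas of Bertini and Cancrini \cite{BC} on the whole line.

The whole proof of \eqref{KK:D} and \eqref{KK:N} is in Section
\ref{sec:heat}. Section \ref{sec:sharp} proves Theorem \ref{th:sharp}, and
Section \ref{sec:wave} treats the remaining theorem of \cite{KK}, which
concerns the wave equation.

\section{Proof of Theorem \ref{th:heat}}\label{sec:heat}

All sums over $n$ run over $\Z$. Put $\omega:=\pi/L$, $\mu_n:=(n\omega)^2$,
and
\[
	\phi_n(x):=\sin(n\omega x)\ \text{ under (D)},\qquad
	\phi_n(x):=\cos(n\omega x)\ \text{ under (N)}.
\]
We use Parseval's identity, which has the same form for sines and for
cosines, and the partial-fraction expansion of $\coth$. For
$f\in L^2[0\,,L]$ and $a>0$, they read
\begin{equation}\label{sums}
	\sum_n(f\,,\phi_n)^2=L\|f\|^2,\qquad
	\sum_n\frac{1}{a^2+\mu_n}=\frac{L}{a}\coth(aL).
\end{equation}

With $p_t(x\,,y):=L^{-1}\sum_n\e^{-\mu_nt}\phi_n(x)\phi_n(y)$, the mild form
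of \eqref{SHE} is
\[
	u_t(x)=\int_0^Lp_t(x\,,y)u_0(y)\,\d y
	+\lambda\int_{(0,t)\times(0,L)}p_{t-s}(x\,,y)\sigma(u_s(y))\,
	\xi(\d s\,\d y).
\]
As in \cite{KK}, where the idea is traced to Kaplan \cite{Kaplan} and to
Fern\'andez Bonder and Groisman \cite{BG}, we pass to the coefficients
$X_n(t):=(u_t\,,\phi_n)$. The stochastic integrand is square integrable with
respect to $\d x\,\d y\,\d s\,\d\mathrm{P}$, by \eqref{moments} and because
$\iint p_s^2\le\sum_n\e^{-2\mu_ns}$ is integrable over $(0\,,t)$. Hence the
stochastic Fubini theorem \cite[Theorem 2.6]{Walsh} applies, and gives
\[
	X_n(t)=\e^{-\mu_nt}X_n(0)+\lambda\int_{(0,t)\times(0,L)}
	\e^{-\mu_n(t-s)}\phi_n(y)\sigma(u_s(y))\,\xi(\d s\,\d y).
\]
The Walsh integrals of square-integrable predictable fields $Z$ and $Z'$ have
mean zero and covariance $\E\iint ZZ'\,\d s\,\d y$
\cite[Theorem 2.5]{Walsh}. Therefore, writing
$C_{m,n}(t):=\E[X_m(t)X_n(t)]$ and $g_s(y):=\E[\sigma(u_s(y))^2]$, we have
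\begin{equation}\label{cov}
	C_{m,n}(t)=\e^{-(\mu_m+\mu_n)t}C_{m,n}(0)
	+\lambda^2\int_0^t\e^{-(\mu_m+\mu_n)(t-s)}(\phi_m\phi_n\,,g_s)\,\d s.
\end{equation}
No further stochastic calculus is needed. Define
\[
	D_n(t):=C_{n,n}(t)-C_{n-1,n+1}(t),\qquad
	F(t):=\E\int_0^L|u_t(x)|^2\sin^2(\omega x)\,\d x.
\]
The numbers $D_n(t)$ may have either sign.

\begin{lemma}\label{lem}
	For all $t\ge0$,
	\begin{equation}\label{D:sum}
		\sum_n|D_n(t)|\le2L\,\En_t(\lambda)^2,\qquad
		\sum_nD_n(t)=2LF(t).
	\end{equation}
	Moreover, each $D_n$ is locally absolutely continuous, and almost
	everywhere
	\begin{equation}\label{D:ode}
		D_n'\ge-2(\mu_n+\mu_1)D_n+\lambda^2\ell_\sigma^2F.
	\end{equation}
\end{lemma}

\begin{proof}
	The inequality in \eqref{D:sum} follows from
	$2|X_{n-1}X_{n+1}|\le X_{n-1}^2+X_{n+1}^2$ and Parseval's identity.
	Next, $\phi_{n+1}(x)-\phi_{n-1}(x)$ equals
	$2\sin(\omega x)\cos(n\omega x)$ under (D), and
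	$-2\sin(\omega x)\sin(n\omega x)$ under (N). So Parseval's identity for
	the function $u_t(x)\sin(\omega x)$ gives
	\[
		\sum_nD_n(t)=\frac12\,\E\sum_n\big[X_{n+1}(t)-X_{n-1}(t)\big]^2
		=2LF(t).
	\]
	Finally, \eqref{cov} shows that $C_{m,n}$ is locally absolutely
	continuous, with
	$C_{m,n}'=-(\mu_m+\mu_n)C_{m,n}+\lambda^2(\phi_m\phi_n\,,g_t)$ almost
	everywhere. By \eqref{turan} and
	$\mu_{n-1}+\mu_{n+1}=2(\mu_n+\mu_1)$,
	\[
		D_n'(t)=-2(\mu_n+\mu_1)D_n(t)+2\mu_1C_{n,n}(t)
		+\lambda^2\int_0^Lg_t(y)\sin^2(\omega y)\,\d y.
	\]
	Since $C_{n,n}\ge0$ and $g_t(y)\ge\ell_\sigma^2\E(|u_t(y)|^2)$, this
	implies \eqref{D:ode}.
\end{proof}

\begin{proof}[Proof of the first bound in Theorem \ref{th:heat}]
	By \eqref{sums} and \eqref{cov},
	$L\En_t(\lambda)^2\ge\sum_n\e^{-2\mu_nt}X_n(0)^2$. This sum is positive
	and independent of $\lambda$, which settles the case $\ell_\sigma=0$.

	Suppose that $\ell_\sigma>0$, and set
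	\[
		a:=\frac{\lambda^2\ell_\sigma^2}{4},\qquad
		\beta:=2(a^2-\mu_1),\qquad
		Q(t):=\sum_n\frac{D_n(t)}{a^2+\mu_n}.
	\]
	In this notation, \eqref{D:ode} becomes
	\[
		\frac{\d}{\d s}\left[\frac{\e^{-\beta s}D_n(s)}{a^2+\mu_n}\right]
		\ge\e^{-\beta s}\left[\frac{4aF(s)}{a^2+\mu_n}-2D_n(s)\right].
	\]
	Integrate over $[0\,,t]$ and sum over $n$. The sum and the integral
	commute, because $F$ and $\sum_n|D_n|$ are bounded on $[0\,,t]$. By
	\eqref{sums} and \eqref{D:sum}, the result is
	\[
		\e^{-\beta t}Q(t)-Q(0)\ge
		4L\,[\coth(aL)-1]\int_0^t\e^{-\beta s}F(s)\,\d s\ge0.
	\]
	Since $a^2Q(t)\le\sum_n|D_n(t)|\le2L\En_t(\lambda)^2$, it follows that
	\[
		2L\,\e^{-\beta t}\En_t(\lambda)^2\ge a^2Q(0)
		=\sum_n\frac{a^2}{a^2+\mu_n}\,D_n(0).
	\]
	The numbers $D_n(0)$ are absolutely summable and do not depend on
	$\lambda$. As $\lambda\to\infty$, the right-hand side therefore tends to
	$\sum_nD_n(0)=2LF(0)$. Because $a^2=\ell_\sigma^4\lambda^4/16$, we
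	conclude that
	\[
		\liminf_{\lambda\to\infty}\,
		\e^{-\ell_\sigma^4\lambda^4t/8}\,\En_t(\lambda)^2
		\ge\e^{-2\mu_1t}\int_0^L|u_0(x)|^2\sin^2(\omega x)\,\d x>0.\qedhere
	\]
\end{proof}

For the upper bound we use the exponentially weighted supremum of Foondun and
Khoshnevisan \cite{FK}. As in the Dirichlet upper bound of \cite{FJ}, we work
with the energy itself.

\begin{proof}[Proof of the second bound in Theorem \ref{th:heat}]
	Since $\phi_n^2\le1$ and $g_s(y)\le\lip^2\E(|u_s(y)|^2)$, summing
	\eqref{cov} over $m=n$ gives
	\begin{equation}\label{upper}
		\En_r(\lambda)^2\le\|u_0\|^2+\frac{\lambda^2\lip^2}{L}
		\int_0^r\sum_n\e^{-2\mu_n(r-s)}\,\En_s(\lambda)^2\,\d s
		\qquad(r\ge0).
	\end{equation}
	Fix $c>\lip^2/2$, and now let $a:=c\lambda^2$. The quantity
	$M:=\sup_{0\le r\le t}\e^{-2a^2r}\En_r(\lambda)^2$ is finite by
	\eqref{moments}. From \eqref{upper} and \eqref{sums},
	\[
		M\le\|u_0\|^2+\frac{\lambda^2\lip^2}{L}\sum_n\frac{M}{2(a^2+\mu_n)}
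		=\|u_0\|^2+\frac{\lip^2\coth(aL)}{2c}\,M.
	\]
	The last coefficient of $M$ tends to $\lip^2/(2c)<1$ as
	$\lambda\to\infty$, so $M$ stays bounded. Thus
	$\limsup_{\lambda\to\infty}\lambda^{-4}\log\En_t(\lambda)\le c^2t$, and
	we let $c\downarrow\lip^2/2$.
\end{proof}

\section{Proof of Theorem \ref{th:sharp}}\label{sec:sharp}

Under (D) we have $2\phi_n(y)^2=1-\cos(2n\omega y)$. By the Poisson summation
formula,
\[
	\sum_n\e^{-2\mu_ns}\cos(2n\omega y)
	=\frac{L}{\sqrt{2\pi s}}\sum_{k\in\Z}\e^{-(y-kL)^2/(2s)}\ge0
	\qquad(s>0).
\]
Hence $\sum_n\e^{-2\mu_ns}\phi_n(y)^2\le\frac12\sum_n\e^{-2\mu_ns}$, and so
\eqref{upper} holds with $\lip^2/2$ in place of $\lip^2$. The argument that
follows \eqref{upper} now applies to every $c>\lip^2/4$, and yields the upper
bound $\lip^4t/16$. When $\sigma(z)=z$, this matches the first bound of
Theorem \ref{th:heat}.\qed

\section{A stochastic wave equation}\label{sec:wave}

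We end with the equation
$\partial_t^2w=\partial_x^2w+\lambda\sigma(w)\xi$ on $\R$, in the setting of
\cite[Section 4]{KK}. Thus $w_0\equiv0$, and the initial velocity $v_0$ is a
non-random, non-negative, non-zero element of $L^1(\R)\cap L^2(\R)$. With
$V_t(x):=\frac12\int_{x-t}^{x+t}v_0(y)\,\d y$, the mild form is
\[
	w_t(x)=V_t(x)+\frac\lambda2\int_{(0,t)\times\R}
	\mathbf{1}_{\{|x-y|\le t-s\}}\,\sigma(w_s(y))\,\xi(\d s\,\d y).
\]
In this section $\|\cdot\|$ is the norm of $L^2(\R)$, and
$\En_t(\lambda):=\{\E(\|w_t\|^2)\}^{1/2}$. There is a unique solution, and its
energy is bounded on bounded time intervals; see Dalang \cite{Dalang} and
Dalang and Mueller \cite{DM}.

The next result is Theorem 4.1 of \cite{KK}, with the lower bound improved by
a factor of $4$. Foondun, Liu, and Tian \cite{FLT} recovered the power of
$\lambda$ by iterating the integral inequalities for the energy. We do the
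same, and keep the constants.

\begin{theorem}\label{th:wave}
	For every $t>0$,
	\[
		\frac{\ell_\sigma t}{\sqrt8}\le
		\liminf_{\lambda\to\infty}\frac{\log\En_t(\lambda)}{\lambda}\le
		\limsup_{\lambda\to\infty}\frac{\log\En_t(\lambda)}{\lambda}
		\le\frac{\lip t}{\sqrt8}.
	\]
\end{theorem}

\begin{proof}
	The function $h(t):=\|V_t\|^2$ is non-decreasing, and
	$0<h(t)\le t^2\|v_0\|^2$ for $t>0$. Taking second moments in the mild
	form and integrating in $x$, we see that $f(t):=\En_t(\lambda)^2$
	satisfies
	\[
		f(t)=h(t)+\frac{\lambda^2}{2}\int_0^t(t-s)\,
		\E\left(\|\sigma(w_s)\|^2\right)\d s.
	\]
	Put $(If)(t):=\int_0^t(t-s)f(s)\,\d s$, $k:=\lambda\ell_\sigma/\sqrt2$,
	and $K:=\lambda\lip/\sqrt2$. Then $h+k^2If\le f\le h+K^2If$. The operator
	$I^j$ has kernel $(t-s)^{2j-1}/(2j-1)!$, and $f$ is locally bounded. So
	the remainders tend to zero when we iterate these inequalities, and
	\[
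		k\int_0^t\sinh(k(t-s))h(s)\,\d s\le f(t)-h(t)\le
		K\int_0^t\sinh(K(t-s))h(s)\,\d s.
	\]
	Because $h$ is non-negative and non-decreasing, for every
	$\delta\in(0\,,t)$ we get
	\[
		h(\delta)\cosh(k(t-\delta))\le\En_t(\lambda)^2\le h(t)\cosh(Kt).
	\]
	Take logarithms, divide by $2\lambda$, and let $\lambda\to\infty$ and
	then $\delta\downarrow0$.
\end{proof}

\end{document}
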